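\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
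\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Sharp concentration estimates for SPDEs\\ driven by fractional Brownian motion\\ of any Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider slowly time-dependent SPDEs on the torus, driven by a cylindrical fractional Brownian motion, and prove matching upper and lower bounds on the probability of leaving a neighbourhood of a stable slow solution. The bounds identify the exponential rate and the order of the prefactor. They sharpen the upper bound of Berglund and Blessing, and hold for neighbourhoods whose size does not depend on the timescale separation. For cubic drift terms in dimension one we also remove the restriction $H>\frac14$ on the Hurst index, by renormalising the equation. The rate changes form at $H=\frac12$: for smaller $H$, it is set by an initial layer in which the variance overshoots its equilibrium value.
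\end{abstract}

{\small 2020 {\it Mathematics Subject Classification.\/} 60G15, 60G22, 60G70, 60H15, 60H17.}\\
{\small{\it Keywords and phrases.\/} Concentration estimates, slow-fast systems, fractional Brownian motion, SPDEs, renormalisation, Gaussian extremes.}

\section{Introduction}

Fractional Brownian motion (fBm) is the basic Gaussian model for noise with memory. Its Hurst index $H\in(0,1)$ determines both the roughness of its paths and the correlations between its increments. When $H\neq\frac12$, the Markov and martingale techniques usually applied to exit problems are unavailable.

This work is concerned with the exit problem for equations of the form
\begin{equation}\label{eq:spde}
 \dd\phi(t,x)=\bigl[\Delta\phi(t,x)+f(\eps t,\phi(t,x))\bigr]\dd t+\sigma\dd W^H(t,x)\;,
 \qquad 0\le t\le T/\eps\;,
\end{equation}
where $x\in\T^d=(\R/\Z)^d$ and $W^H$ is a cylindrical fBm. If $f$ vanishes on a stable equilibrium branch, the noiseless equation has a slow solution $\bar\phi$ tracking that branch. We ask how likely $\phi$ is to leave a tube $\cB(h)$ of radius $h$ around $\bar\phi$.

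For Brownian SDEs, upper and lower bounds on this probability are due to Berglund and Gentz~\cite{BG02,BG03,BG06}. Upper bounds were obtained by Eichinger, Kuehn and Neam\c tu~\cite{EKN} for fractional SDEs with $H>\frac12$, and by Berglund and Nader for SPDEs with space-time white noise on $\T$~\cite{BN1} and on $\T^2$~\cite{BN2}. The closest result to ours is that of Berglund and Blessing~\cite[Theorem~4.7]{BB}. They take $d=1$, $H>\frac14$ and $h\le h_0\eps^\nu$, and define the tube by a weighted $H^s$-norm with $0<s<2H-\frac12$. Up to small relative errors in the exponent, their upper bound decays like
\begin{equation}\label{eq:old}
 \exp\Bigl\{-\frac{Q(s)}{2}\,\frac{h^2}{2v\sigma^2}\Bigr\}\;,
 \qquad\text{where}\quad v=H\Gamma(2H)\;.
\end{equation}
Here $Q(s)<1$, and $Q(s)\to0$ as $s\uparrow2H-\frac12$.

Our main result, Theorem~\ref{thm:main}, determines the probability of leaving the same tube. Define
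\begin{equation}\label{eq:Lambda}
 \Lambda(u)=\frac{T}{\eps}\,u^{1/H-1}\e^{-u^2/(2v)}
 +\mathbf 1_{\{H<1/2\}}\,u^{1/H-2}\e^{-u^2/(2v_*)}\;,
\end{equation}
where $v_*\in(v,2v)$ is a constant depending only on $H$, given in Lemma~\ref{lem:V}. We prove that
\begin{equation}\label{eq:main}
 \frac1C\min\Bigl\{1,\Lambda\Bigl([1+C(h+\eps)]\frac h\sigma\Bigr)\Bigr\}
 \le\fP\bigl\{\tau_{\cB(h)}\le T/\eps\bigr\}
 \le C\Lambda\Bigl([1-C(h+\eps)]\frac h\sigma\Bigr)
\end{equation}
whenever $\eps$, $h$ and $\sigma/h$ are smaller than fixed constants. This improves on~\cite{BB} in three ways.
\begin{itemize}
\item \emph{The estimate is sharp.} The rate does not depend on $s$. It exceeds the one in~\eqref{eq:old} by the factor $2/Q(s)$ if $H\ge\frac12$, and by the factor $2v/(v_*Q(s))$ if $H<\frac12$. The lower bound shows that the rate and the prefactor are optimal. In particular, the factor $1/\eps$, which is absent from the prefactor stated in~\cite{BB}, is necessary (Remark~\ref{rem:compare}).
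\item \emph{All Hurst indices are covered.} For $d=1$ and cubic $f$, such as the forced Allen--Cahn drift, \eqref{eq:main} holds for every $H\in(0,1)$. If $H\le\frac14$, solutions are distributions and the equation is renormalised. For general $f$, the estimate holds for $d\le3$ and $H>\frac d4$.
\item \emph{The condition $h\le h_0\eps^\nu$ is removed}, as is the factor $\eps^{-\nu}$ in the error term.
\end{itemize}
It follows that the maximal deviation from $\bar\phi$ is asymptotic to $\sigma\sqrt{\Gamma(2H+1)\log(1/\eps)}$ (Corollary~\ref{cor:max}). We also obtain~\eqref{eq:main} for one-dimensional SDEs (Theorem~\ref{thm:sde}). We do not identify the multiplicative constant in~\eqref{eq:main}, and we do not treat $H\le\frac d4$ when $d\geq 2$ or when $f$ is not cubic.

As in~\cite{BG02,BN1,BB}, we split the solution into a Gaussian part and a remainder. The Gaussian part is analysed by Pickands' localisation and double-sum method and Berman's treatment of long-range correlations~\cite{Pickands,LLR,Piterbarg}. Rather than sharing the radius $h$ among the Fourier modes, we integrate out all non-zero modes, which costs only a constant factor. For $H\le\frac14$ we take the expansion of Da Prato and Debussche~\cite{DPD} one order further, and use Young convolution integrals as in~\cite{GLT}. Related expansions for quadratic equations with fractional noise appear in~\cite{Deya,Schaeffer}, and tail bounds on Wick powers are used for concentration estimates in~\cite{BN2}. The renormalised equation is subcritical in the sense of~\cite{Hairer}, so that its local solvability is to be expected. We construct it directly because we need bounds that are uniform over times of order $1/\eps$.

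Section~\ref{sec:prelim} gathers the Gaussian tools. Section~\ref{sec:SDE} treats one-dimensional SDEs, and Section~\ref{sec:SPDE} treats SPDEs. Throughout, we write $L=T/\eps$ and assume $\eps$ small enough that $L\ge1$. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $\cO(\cdot)$, may depend on $d,H,s,T,f$ and the equilibrium branch. They never depend on $\eps$, $\sigma$, $h$ or a regularisation parameter.

\section{Fractional Brownian motion}\label{sec:prelim}

\begin{definition}
An fBm of Hurst index $H\in(0,1)$ is a continuous centred Gaussian process $W$ with $W(0)=0$ and $\E[(W(t)-W(t'))^2]=|t-t'|^{2H}$.
\end{definition}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\Psi$ for the tail function of the standard normal law. For $x,y\ge0$, one has $\Psi(x)\asymp(1+x)^{-1}\e^{-x^2/2}$ and
\begin{equation}\label{eq:Psi}
 \Psi(x-y)\le\Psi(x)\,\e^{(x+1)y}\;,\qquad
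 \Psi(x+y)\le\Psi(x)\,\e^{-[(x+y)^2-x^2]/2}\;.
\end{equation}
Both follow from the fact that $-\Psi'/\Psi$ is increasing and lies between $x$ and $x+1$ for $x\geq0$. Let $\xi,\xi'$ be jointly Gaussian standard variables with correlation $\varrho$, and let $y>0$. Then
\begin{align}
 \fP\{\xi>y,\,\xi'>y\}&\le\Psi(y)\,\e^{-y^2(1-\varrho)/4}\;,\label{eq:near}\\
 \fP\{\xi>y,\,\xi'>y\}&\le\Psi(y)^2+|\varrho|\,\e^{-y^2/(1+|\varrho|)}
 \qquad\text{if }|\varrho|\le\tfrac13\;.\label{eq:far}
\end{align}
The first bound follows by applying~\eqref{eq:Psi} to $\fP\{\xi+\xi'>2y\}$. The second holds because the $\varrho$-derivative of the left-hand side is $(2\pi)^{-1}(1-\varrho^2)^{-1/2}\e^{-y^2/(1+\varrho)}$, see~\cite[Section~4.2]{LLR}.

We will use the Borell--Tsirelson--Ibragimov--Sudakov inequality~\cite[Section~7.1]{Ledoux}.

\begin{theorem}\label{thm:borell}
Let $M$ be the almost surely finite supremum of a separable centred Gaussian process whose variances are at most $\varsigma^2$. Then $\fP\{\pm(M-\E M)>y\}\le\e^{-y^2/(2\varsigma^2)}$ for all $y\ge0$.
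\end{theorem}

The next lemma is a standard form of Kolmogorov's criterion.

\begin{lemma}\label{lem:kolm}
Let $F$ be a random field indexed by a box in $\R^j$ with sides at most $2$, with values in a separable Hilbert space. Assume that its components belong to the sum of the Wiener chaoses of order at most $n$, and that $\|F(z)\|_2\le B$ and $\|F(z)-F(z')\|_2\le B|z-z'|^\eta$. For $0<\eta'<\eta\le1$, $F$ has a version satisfying
\[
 \bigl\|\,\|F\|_{\cC^{\eta'}}\bigr\|_p\le CBp^{n/2}\quad(p\ge2)\;,\qquad
 \fP\bigl\{\|F\|_{\cC^{\eta'}}>By^n\bigr\}\le C\e^{-cy^2}\quad(y\ge0)\;,
\]
where $c,C$ depend only on $j,n,\eta,\eta'$.
\end{lemma}

\begin{proof}
By hypercontractivity~\cite[Theorem~5.10]{Janson} and Minkowski's inequality, the hypotheses hold in $L^p(\Omega)$ with $B$ replaced by $Bp^{n/2}$. Dyadic chaining bounds the $L^p$-norm of $\|F\|_{\cC^{\eta'}}$ by $CBp^{n/2}\sum_{i\ge0}2^{i(j/p+\eta'-\eta)}$. The sum is bounded uniformly in large $p$. Markov's inequality with $p\asymp y^2$ gives the tail bound.
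\end{proof}

\section{The one-dimensional SDE case}\label{sec:SDE}

\subsection{Linear case}

Let $\ell\in\cC^1([0,L])$ satisfy
\begin{equation}\label{eq:ell}
 K^{-1}\omega\le\ell(t)\le K\omega\;,\qquad|\ell'(t)|\le K\eps
\end{equation}
for a fixed constant $K$ and a parameter $\omega\ge1$. Constants below may depend on $K$, but not on $\omega$. We consider the solution
\begin{equation}\label{eq:z}
 z(t)=\int_0^t\e^{-[\theta(t)-\theta(r)]}\dd W(r)\;,\qquad\theta(t)=\int_0^t\ell(r)\dd r\;,
\end{equation}
of $\dd z=-\ell z\dd t+\dd W$ with $z(0)=0$. For $\ell\equiv1$, its variance at time $\theta$ is known to be (see for instance~\cite{AMP})
\[
 V(\theta)=H\int_0^\theta r^{2H-1}\bigl(\e^{-r}+\e^{r-2\theta}\bigr)\dd r\;.
\]

\begin{lemma}\label{lem:V}
One has $V(\theta)=v+\cO(\e^{-\theta/2})$. If $H\ge\frac12$, then $V$ is increasing. If $H<\frac12$, then $V$ is strictly increasing up to a point $\theta_*>0$ and strictly decreasing afterwards. Moreover $V''(\theta_*)<0$, and $v_*:=V(\theta_*)$ belongs to $(v,2v)$.
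\end{lemma}

\begin{proof}
The first claim follows directly from the definition. Next, $V'(\theta)=2H\e^{-2\theta}G(\theta)$, where
\[
 G(\theta)=\theta^{2H-1}\e^\theta-\int_0^\theta r^{2H-1}\e^r\dd r\;,\qquad
 G'(\theta)=(2H-1)\theta^{2H-2}\e^\theta\;.
\]
If $H\ge\frac12$, then $G>0$ on $(0,\infty)$. If $H<\frac12$, then $G'<0$ and $G$ decreases from $+\infty$ to $-\infty$, so that it has a unique zero $\theta_*$, which is simple. Since $V$ then decreases to $v$, we have $v_*>v$. Finally, $\e^{r-2\theta}\le\e^{-r}$ for $r\le\theta$, so that $v_*<2v$.
\end{proof}

The variance bound in~\cite[Lemma~3.2]{BB} has $2v$ in place of $V$. We need the following two-sided version, together with a non-autonomous form of the covariance decay proved in~\cite{CKM}.

\begin{lemma}\label{lem:cov}
For $t,t'\in[0,L]$ and $D=|t-t'|$, one has
\begin{align}
 \bigl|\ell(t)^{2H}\Var z(t)-V(\theta(t))\bigr|&\lesssim\eps\omega^{-2}\;,\label{eq:var}\\
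 \bigl|\E[z(t)z(t')]\bigr|&\lesssim\omega^{-2H}(1+\omega D)^{2H-2}\;,\label{eq:cov}\\
 \|z(t)-z(t')\|_2&\lesssim\min\{D,\omega^{-1}\}^H\;.\label{eq:inc}
\end{align}
If $\omega=1$ and $D\le1$, then in addition
\begin{equation}\label{eq:local}
 \|z(t)-z(t')\|_2=D^H+\cO(D)\;,\qquad|\Var z(t)-\Var z(t')|\lesssim D+D^{2H}\;.
\end{equation}
\end{lemma}

\begin{proof}
By self-similarity, $\omega^Hz(\cdot/\omega)$ is of the form~\eqref{eq:z}, with $(\omega,\eps)$ replaced by $(1,\eps\omega^{-2})$. The length of the time interval plays no role, so we may assume $\omega=1$.

On an auxiliary probability space with expectation $\hat\E$, let $\xi$ be the minimum of $\theta(t)$ and a standard exponential variable. Define $\rho=\rho_t\in[0,t]$ by $\theta(t)-\theta(t-\rho)=\xi$, so that $\rho\le K\xi$. Integration by parts in~\eqref{eq:z} gives
\begin{equation}\label{eq:lag}
 z(t)=\hat\E\bigl[W(t)-W(t-\rho)\bigr]\;.
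\end{equation}
Hence $\|z(t)\|_2\lesssim1$. If $(\tilde\xi,\tilde\rho)$ is an independent copy of $(\xi,\rho)$, then
\[
 \Var z(t)=\hat\E\bigl[\rho^{2H}-\tfrac12|\rho-\tilde\rho|^{2H}\bigr]\;.
\]
The derivative of $\ell(t)\rho$ with respect to $\xi$ is $\ell(t)/\ell(t-\rho)$, which lies in $[K^{-2},K^2]$ and equals $1+\cO(\eps\xi)$. Therefore
\[
 \ell(t)^{2H}\Var z(t)=\hat\E\bigl[\xi^{2H}-\tfrac12|\xi-\tilde\xi|^{2H}\bigr]
 +\cO\bigl(\eps\,\hat\E[(\xi+\tilde\xi)^{1+2H}]\bigr)\;.
\]
For $r<\theta=\theta(t)$, the events $\{\xi>r\}$ and $\{|\xi-\tilde\xi|>r\}$ have probabilities $\e^{-r}$ and $\e^{-r}-\e^{r-2\theta}$. The main term is thus $V(\theta)$, which proves~\eqref{eq:var}.

For~\eqref{eq:cov}, we may assume $t=t'+D$ with $D\geq1$. We use~\eqref{eq:lag} at both times, with independent lags $\rho$ and $\rho'$. If $\rho\le D/2$, the two increments of $W$ are over intervals at distance at least $D/2$, and their covariance is $\cO(\rho\rho'D^{2H-2})$. The event $\{\rho>D/2\}$ has probability at most $\e^{-D/(2K)}$, and on it we bound the covariance by $(\rho\rho')^H$. This gives~\eqref{eq:cov}.

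The identity $z(t)-z(t')=W(t)-W(t')-\int_{t'}^t\ell z$ yields~\eqref{eq:inc} and the first part of~\eqref{eq:local}. For $t=t'+D$ with $D\le1$, \eqref{eq:lag} also gives
\[
 \E\bigl[z(t')(W(t)-W(t'))\bigr]=\tfrac12\hat\E\bigl[(D+\rho')^{2H}-D^{2H}-\rho'^{\,2H}\bigr]=\cO(D+D^{2H})\;.
\]
The second part of~\eqref{eq:local} follows by expanding $z(t)^2=(z(t')+[z(t)-z(t')])^2$.
\end{proof}

For the rest of this section we take $\omega=1$, write $\ell=\lambda$, and set
\[
 X(t)=\lambda(t)^Hz(t)\;.
\]
We introduce an envelope $\bar V$ of $V$. If $H\ge\frac12$, let $\bar V\equiv v$. If $H<\frac12$, let $\theta_1\in(0,\theta_*)$ be given by $V(\theta_1)=\max\{v,\frac9{10}v_*\}$, and let $\bar V(\theta)=V(\max\{\theta,\theta_1\})$. By Lemma~\ref{lem:V}, $\bar V$ is Lipschitz and
\begin{equation}\label{eq:Vbar}
 \bar V\ge\max\{v,V\}\;,\qquad V(\theta')\le\tfrac{10}9\bar V(\theta)\quad\text{for all }\theta'\ge\theta\;.
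\end{equation}
For a closed interval $I\subset[0,L]$, we put $\bar V_I=\max_{t\in I}\bar V(\theta(t))$. The process $R$ in the next result will account for the non-zero Fourier modes of the SPDE. For SDEs one takes $R=0$.

\begin{proposition}[Upper bound for the linear SDE]\label{prop:upper}
Let $R\ge0$ be a continuous process independent of $X$. Assume that, for a constant $K'$,
\begin{equation}\label{eq:R}
 \fP\Bigl\{\sup_IR>K'+y\Bigr\}\le\exp\Bigl\{-\frac{5y^2}{8\bar V_I}\Bigr\}
\end{equation}
for all $y\ge0$ and all intervals $I\subset[0,L]$ of length at most $1$. Then, for $\eps$ small and $u$ large enough,
\[
 \fP\Bigl\{\sup_{[0,L]}(X^2+R^2)\ge u^2\Bigr\}\lesssim\Lambda\bigl((1-C\eps)u\bigr)\;.
\]
\end{proposition}

\begin{proof}
Partition $[0,L]$ into intervals with lengths between $\frac12u^{-1/H}$ and $u^{-1/H}$, and let $I$ be one of them. By~\eqref{eq:var}, we have $\Var X\le\varsigma^2:=\bar V_I+C\eps$ on $I$. Let $t_0$ maximise $\Var X$ over $I$, and write
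\[
 X(t)=a(t)X(t_0)+X^\perp(t)\;,
\]
with $X^\perp$ independent of $X(t_0)$. The choice of $t_0$ ensures $|a(t)|\le1$. Since $X^\perp(t)$ is an orthogonal projection of $X(t)$, we have $\|X^\perp(t)-X^\perp(t')\|_2\lesssim|t-t'|^H$, and $X^\perp(t_0)=0$. After rescaling $I$ to unit length, Lemma~\ref{lem:kolm} shows that $M=u\sup_I|X^\perp|$ has Gaussian tails, uniformly in $u$ and $I$.

The variables $X(t_0)$, $M$ and $R_I=\sup_IR$ are independent. If $R_I^2\le\frac9{10}u^2$, then $y=(u^2-R_I^2)^{1/2}$ lies in $[u/4,u]$, and $\sup_I(X^2+R^2)\ge u^2$ implies $|X(t_0)|\ge y-M/u$. By~\eqref{eq:Psi}, the conditional probability of this event given $(M,R_I)$ is at most
\[
 2\Psi\Bigl(\frac{y-M/u}{\varsigma}\Bigr)
 \lesssim\frac1u\,\e^{-u^2/(2\varsigma^2)}\,\e^{R_I^2/(2\varsigma^2)}\,\e^{CM}\;.
\]
Since $\frac58>\frac12$, the last two factors have bounded expectation. Since $\frac58\cdot\frac9{10}>\frac12$, \eqref{eq:R} also gives $\fP\{R_I^2>\frac9{10}u^2\}\lesssim u^{-1}\e^{-u^2/(2\varsigma^2)}$. With $\tilde u=(1-C\eps)u$, we obtain
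\[
 \fP\Bigl\{\sup_I(X^2+R^2)\ge u^2\Bigr\}\lesssim u^{-1}\e^{-\tilde u^2/(2\bar V_I)}\;.
\]
If $H\ge\frac12$, summing over $I$ finishes the proof. If $H<\frac12$, then $\bar V(\theta(t))$ varies by $\cO(u^{-1/H})\le\cO(u^{-2})$ on each $I$. The sum is therefore at most
\[
 Cu^{1/H-1}\int_0^{\theta(L)}\e^{-\tilde u^2/(2\bar V(\theta))}\dd\theta\;.
\]
On $[0,\theta_*+1]$ we have $\bar V(\theta)\le v_*-c(\theta-\theta_*)^2$, so this part of the integral is $\cO(u^{-1}\e^{-\tilde u^2/(2v_*)})$. The same bound holds on $[\theta_*+1,u]$, where $\bar V\le V(\theta_*+1)<v_*$. For $\theta\ge u$ we have $\bar V(\theta)\le v+\cO(u^{-2})$, so the remaining part is $\cO(L\e^{-\tilde u^2/(2v)})$.
\end{proof}

In the lower bound, we keep track of the length $S$ of the time interval that is actually used. This is what allows us to absorb the nonlinear terms later on.

\begin{proposition}[Lower bound for the linear SDE]\label{prop:lower}
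There are constants $C,C_1$ such that, for $\eps$ small and $u$ large enough, one can find $S\in[1,L]$ with
\[
 \fP\Bigl\{\sup_{[0,S]}X>u\Bigr\}\gtrsim\min\bigl\{1,\Lambda\bigl((1+C\eps)u\bigr)\bigr\}+S\e^{-C_1u^2}\;.
\]
\end{proposition}

\begin{proof}
Write $\hat u=(1+C\eps)u$. We consider times at which $\Var X\ge\vartheta$, for a number $\vartheta\in[v/2,2v]$ chosen below. Let $y=u/\sqrt\vartheta$ and $E_t=\{z(t)>y\|z(t)\|_2\}$. Then $\fP(E_t)=\Psi(y)$ and $E_t\subset\{X(t)>u\}$. The correlation $\varrho$ of $z(t)$ and $z(t')$ satisfies
\[
 2(1-\varrho)=\frac{\|z(t)-z(t')\|_2^2-(\|z(t)\|_2-\|z(t')\|_2)^2}{\|z(t)\|_2\,\|z(t')\|_2}\;.
\]
By~\eqref{eq:local}, there is a constant $D_0\in(0,1]$ such that $1-\varrho\gtrsim|t-t'|^{2H}$ whenever $|t-t'|\le D_0$.

Call \emph{block} a grid of spacing $Au^{-1/H}$ in an interval of length at most $D_0$. If $t,t'$ are $j$ steps apart in a block, \eqref{eq:near} gives $\fP(E_t\cap E_{t'})\le\Psi(y)\e^{-c(Aj)^{2H}}$. We fix $A$ so large that, for each $t$, the sum over all $t'\ne t$ in the same block is at most $\frac14\Psi(y)$. We will use Bonferroni's inequality in the form
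\begin{equation}\label{eq:bonf}
 \fP\Bigl(\bigcup_tE_t\Bigr)\ge\sum_t\Bigl[\Psi(y)-\sum_{t'\ne t}\fP(E_t\cap E_{t'})\Bigr]\;.
\end{equation}

\emph{The first term of $\Lambda$.} Let $t_0=\min\{u,L/2\}$. By Lemma~\ref{lem:V} and~\eqref{eq:var}, we can take $\vartheta=v-C(\eps+u^{-2})$ on $[t_0,L]$. Then $\Psi(y)\gtrsim u^{-1}\e^{-\hat u^2/(2v)}$. We use blocks of $N\asymp u^{1/H}$ points, placed in the intervals $t_0+nA'+[0,D_0]$ for $0\le n<n_0$. By~\eqref{eq:cov}, the constant $A'\ge2$ can be chosen so that $|\varrho|\le\frac13|n-n'|^{2H-2}$ between distinct blocks $n$ and $n'$. We take
\[
 n_0=\min\Bigl\{\Bigl\lfloor\frac L{2A'}\Bigr\rfloor,\Bigl\lfloor\frac1{8N\Psi(y)}\Bigr\rfloor\Bigr\}\ge1\;.
\]
By~\eqref{eq:far}, the points $t'$ in other blocks contribute to the inner sum in~\eqref{eq:bonf} at most
\[
 n_0N\Psi(y)^2+N\sum_{n=1}^{n_0}n^{2H-2}\exp\Bigl\{-\frac{y^2}{1+\frac13n^{2H-2}}\Bigr\}\;.
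\]
The first term is at most $\frac18\Psi(y)$. The indices $n\le\e^{y^2/8}$ contribute at most $N\e^{-5y^2/8}$. For larger $n$ we have $n^{2H-2}\le\e^{-(1-H)y^2/4}$, so that these indices contribute at most
\[
 Cn_0N\e^{-y^2}\e^{-(1-H)y^2/4}\lesssim y^2\e^{-(1-H)y^2/4}\,\Psi(y)\;.
\]
Both contributions are $o(\Psi(y))$ as $u\to\infty$. With $S=t_0+n_0A'\le L$, \eqref{eq:bonf} thus yields
\[
 \fP\Bigl\{\sup_{[0,S]}X>u\Bigr\}\ge\tfrac12n_0N\Psi(y)\gtrsim\min\bigl\{1,Lu^{1/H-1}\e^{-\hat u^2/(2v)}\bigr\}\;.
\]
As $S\lesssim un_0$, we also have $n_0N\Psi(y)\gtrsim S\e^{-C_1u^2}$.

\emph{The second term of $\Lambda$.} Let $H<\frac12$, and define $t_*$ by $\theta(t_*)=\theta_*$. We use a single block in $[t_*,t_*+1/u]$, containing a number of points of order $u^{1/H-1}$. Since $V'(\theta_*)=0$, we can take $\vartheta=v_*-C(\eps+u^{-2})$. With $S=t_*+1\lesssim1$, \eqref{eq:bonf} gives
\[
 \fP\Bigl\{\sup_{[0,S]}X>u\Bigr\}\gtrsim u^{1/H-2}\e^{-\hat u^2/(2v_*)}\gtrsim S\e^{-C_1u^2}\;.
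\]
It remains to choose the value of $S$ associated with the larger term of $\Lambda(\hat u)$.
\end{proof}

\subsection{Nonlinear case}\label{ssec:sde_nl}

Let $f\in\cC^2([0,T]\times\R)$. We assume that there are a continuous map $\phi^*:[0,T]\to\R$ and a constant $a_0>0$ such that
\begin{equation}\label{eq:stable}
 f(t,\phi^*(t))=0\;,\qquad\partial_\phi f(t,\phi^*(t))\le-a_0\qquad\text{for all }t\in[0,T]\;.
\end{equation}
By Tihonov's theorem (see~\cite[Chapter~2]{BG06}), for small $\eps$ the equation $\bar\phi'=f(\eps t,\bar\phi)$ has a solution with $\bar\phi(t)=\phi^*(\eps t)+\cO(\eps)$ on $[0,L]$. We fix such a solution. As $\bar\phi'=\cO(\eps)$, the function
\[
 \lambda(t)=-\partial_\phi f(\eps t,\bar\phi(t))
\]
satisfies~\eqref{eq:ell} with $\omega=1$. Furthermore,
\begin{equation}\label{eq:b}
 b(t,\psi):=f(\eps t,\bar\phi(t)+\psi)-f(\eps t,\bar\phi(t))+\lambda(t)\psi=\cO(\psi^2)\qquad\text{for }|\psi|\le1\;.
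\end{equation}
Consider the SDE
\begin{equation}\label{eq:sde}
 \dd\phi=f(\eps t,\phi)\dd t+\sigma\dd W\;,\qquad\phi(0)=\bar\phi(0)\;,
\end{equation}
and the strip $\cB(h)=\{(t,\phi):\lambda(t)^H|\phi-\bar\phi(t)|\le h\}$. We denote by $\tau_{\cB(h)}$ the first-exit time from $\cB(h)$.

\begin{theorem}[Sharp estimate for the nonlinear SDE]\label{thm:sde}
Let $H\in(0,1)$. There are constants $\eps_0,h_0,u_0,C>0$ such that the solution of~\eqref{eq:sde} satisfies~\eqref{eq:main} whenever $\eps\le\eps_0$ and $u_0\sigma\le h\le h_0$.
\end{theorem}

\begin{proof}
Let $\zeta=\phi-\bar\phi-\sigma z$ and $\|\zeta\|_t=\lambda(t)^H|\zeta|$. We claim that there are constants $y_0,c_0,C_0>0$ such that, for all $\sigma\le y\le y_0$ and $1\le S\le L$,
\begin{equation}\label{eq:rem}
 \fP\Bigl\{\phi\text{ exists on }[0,S]\text{ and }\sup_{t\le S}\|\zeta(t)\|_t\le C_0y^2\Bigr\}\ge1-C_0S\e^{-c_0y^2/\sigma^2}\;.
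\end{equation}
Indeed, Lemma~\ref{lem:kolm} applied on unit intervals shows that $\sigma|z|\le y$ on $[0,S]$, outside an event of probability $\cO(S\e^{-cy^2/\sigma^2})$. We have $\zeta'=-\lambda\zeta+b(t,\sigma z+\zeta)$ and $\zeta(0)=0$. As long as $|\zeta|\le y$, \eqref{eq:b} therefore gives $|\zeta|\le Cy^2$, which is at most $y/2$ if $y_0$ is small. The claim follows by continuity.

Let $u=h/\sigma$. We apply~\eqref{eq:rem} with $y=Bh$, where $B\ge1$ is a constant with $c_0B^2\ge4C_1+1+1/v$. We choose $h_0$ so that $Bh_0\le y_0$ and $C_0B^2h_0\le\frac12$, and set $u_\pm=(1\pm C_0B^2h)u$. Taking $S=L$ gives
\[
 \fP\{\tau_{\cB(h)}\le L\}\le\fP\Bigl\{\sup_{[0,L]}|X|\ge u_-\Bigr\}+C_0L\e^{-u^2/v}\;,
\]
and Proposition~\ref{prop:upper} yields the upper bound. Next, let $S$ be given by Proposition~\ref{prop:lower} at level $u_+\le2u$. Then
\[
 \fP\{\tau_{\cB(h)}\le L\}\ge\fP\Bigl\{\sup_{[0,S]}X>u_+\Bigr\}-C_0S\e^{-(4C_1+1)u^2}\;.
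\]
The first term on the right is at least $cS\e^{-4C_1u^2}$, so for large $u_0$ it is at least twice the second one. This yields the lower bound. Since $\Lambda$ is decreasing for large arguments, the same constant $C$ can be used everywhere in~\eqref{eq:main}.
\end{proof}

\section{The SPDE case}\label{sec:SPDE}

\subsection{Linear case}

Let $(e_k)_{k\in\Z^d}$ be the real trigonometric basis of $L^2(\T^d)$, with $e_0=1$, $-\Delta e_k=\mu_ke_k$ and $\mu_k=4\pi^2|k|^2$. The noise is $W^H=\sum_kW_ke_k$, where the $W_k$ are independent fBms. We keep the function $\lambda$ of Section~\ref{ssec:sde_nl}, and set $\lambda_k=\mu_k+\lambda$ and $\jb k=(1+|k|^2)^{1/2}$. The Sobolev norm and the weighted norm introduced in~\cite{BB} are
\[
 \|\phi\|_{H^s}^2=\sum_k\jb k^{2s}\phi_k^2\;,\qquad
 \|\phi\|_{s,t}^2=\sum_k\lambda_k(t)^{2H}\jb k^{2s-4H}\phi_k^2\;.
\]
They are equivalent, uniformly in $t$ and $\eps$. We allow negative values of $s$.

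Let $Z=\sum_kZ_ke_k$ be the solution of $\dd Z=(\Delta-\lambda)Z\dd t+\dd W^H$ with $Z(0)=0$. Each $Z_k$ is of the form~\eqref{eq:z}, with $\ell=\lambda_k$ and $\omega=\jb k^2$. We write $X=\lambda^HZ_0$ and $\theta_k(t)=\int_0^t\lambda_k\ge\theta(t)$.

\begin{proposition}[Concentration estimate for the linear SPDE]\label{prop:lin}
Let $H\in(0,1)$ and $s<2H-\frac d2$. Then $Z$ has continuous paths in $H^s$, and $\|Z(t)\|_{s,t}^2=X(t)^2+R(t)^2$, where $R$ satisfies the hypotheses of Proposition~\ref{prop:upper} for small $\eps$. Consequently, for large $u$,
\[
 \min\bigl\{1,\Lambda((1+C\eps)u)\bigr\}\lesssim\fP\Bigl\{\sup_{t\le L}\|Z(t)\|_{s,t}\ge u\Bigr\}\lesssim\Lambda((1-C\eps)u)\;.
\]
\end{proposition}

\begin{proof}
Choose $\eta\in(0,H]$ with $2s-4H+4\eta<-d$. By~\eqref{eq:cov} and~\eqref{eq:inc},
\begin{equation}\label{eq:Zs}
 \E\|Z(t)\|_{H^s}^2\lesssim1\;,\qquad
 \E\|Z(t)-Z(t')\|_{H^s}^2\lesssim|t-t'|^{2\eta}\sum_k\jb k^{2s-4H+4\eta}\lesssim|t-t'|^{2\eta}\;.
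\end{equation}
Lemma~\ref{lem:kolm} gives continuity, and $\E\sup_IR\lesssim1$ for intervals $I$ of length at most $1$. The process $R$ involves only the modes $k\ne0$, and is thus independent of $X$. The variable $\sup_IR$ is the supremum of
\[
 \sum_{k\ne0}c_k\jb k^{s-2H}\lambda_k(t)^HZ_k(t)
\]
over $t\in I$ and over the unit sphere of sequences $(c_k)$. For $k\ne0$ we have $\jb k^{2s-4H}\le2^{-1/2}$. By~\eqref{eq:var} and~\eqref{eq:Vbar}, these Gaussian variables have variance at most
\[
 2^{-1/2}\Bigl(\sup_{k,\,t\in I}V(\theta_k(t))+C\eps\Bigr)\le2^{-1/2}\Bigl(\frac{10}9\bar V_I+C\eps\Bigr)\le\frac45\bar V_I
\]
for small $\eps$. Theorem~\ref{thm:borell} now gives~\eqref{eq:R}. The final claim follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

We denote the evolution operator and the Duhamel integral by
\[
 U(t,r)=\e^{-[\theta(t)-\theta(r)]}\e^{(t-r)\Delta}\;,\qquad\cI F(t)=\int_0^tU(t,r)F(r)\dd r\;.
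\]
The operator $U(t,r)$ is the convolution with a positive kernel $U(t,r,\cdot)$ of mass at most $\e^{-c(t-r)}$. Since $\lambda_k\asymp\jb k^2$, we also have, for $\alpha\in\R$, $a\ge0$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:U}
 \|\partial_r^jU(t,r)\|_{H^\alpha\to H^{\alpha+2a}}\lesssim(t-r)^{-a-j}\e^{-c(t-r)}\;.
\end{equation}

\subsection{Nonlinear case}\label{ssec:spde_nl}

Let $d\le3$ and $H>\frac d4$, and let $\phi$ be the solution of~\eqref{eq:spde} with $\phi(0,\cdot)=\bar\phi(0)$. In mild form, this means that $\zeta=\phi-\bar\phi-\sigma Z$ solves
\begin{equation}\label{eq:zeta}
 \zeta=\cI\bigl[b(\cdot,\sigma Z+\zeta)\bigr]\;.
\end{equation}
We will see that $Z$ is continuous in $(t,x)$. As $b$ is locally Lipschitz, \eqref{eq:zeta} then has a unique maximal solution with values in $\cC(\T^d)$. We control the nonlinearity in the supremum norm, so that no growth condition on $f$ is needed.

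\begin{lemma}\label{lem:remA}
For $s<2H-\frac d2$, the estimate~\eqref{eq:rem} holds with $\|\cdot\|_t=\|\cdot\|_{s,t}$.
\end{lemma}

\begin{proof}
The $e_k$ are uniformly bounded, with Lipschitz constants $\cO(|k|)$. Since $4H>d$, \eqref{eq:cov} and~\eqref{eq:inc} give $\|Z(t,x)\|_2\lesssim1$ and
\[
 \|Z(t,x)-Z(t',x')\|_2\lesssim(|t-t'|+|x-x'|)^\eta
\]
for some $\eta>0$. By Lemma~\ref{lem:kolm}, $Z$ is continuous, and $\sigma|Z|\le y$ on $[0,S]\times\T^d$ outside an event of probability $\cO(S\e^{-cy^2/\sigma^2})$. As long as $\|\zeta\|_{L^\infty}\le y$, \eqref{eq:b} and~\eqref{eq:zeta} give $\|\zeta\|_{L^\infty}\le Cy^2\le y/2$. Hence the solution exists on $[0,S]$, and $|b(\cdot,\sigma Z+\zeta)|\lesssim y^2$ there. With $a=\max\{s,0\}/2<1$, \eqref{eq:U} yields
\[
 \|\zeta(t)\|_{H^s}\lesssim y^2\int_0^\infty r^{-a}\e^{-cr}\dd r\lesssim y^2\;.\qedhere
\]
\end{proof}

\subsection{Renormalised case}\label{ssec:ren}

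Let now $d=1$ and $0<H\le\frac14$, and let $f(t,\phi)=\sum_{j=0}^3c_j(t)\phi^j$ with $c_j\in\cC^2([0,T])$. We still assume~\eqref{eq:stable}. Since $Z$ is no longer a function, we define the solution as the limit, as $\delta\to0$, of the solutions of
\begin{equation}\label{eq:ren}
 \dd\phi^\delta=\Bigl[\Delta\phi^\delta+f(\eps t,\phi^\delta)-\tfrac12\sigma^2C_\delta\,\partial_\phi^2f(\eps t,\phi^\delta)\Bigr]\dd t+\sigma\e^{\delta\Delta}\dd W^H\;,
 \qquad\phi^\delta(0,\cdot)=\bar\phi(0)\;,
\end{equation}
where $\delta\in(0,1]$ and
\[
 C_\delta=v\sum_{k\in\Z}\e^{-2\delta\mu_k}(1+\mu_k)^{-2H}\;.
\]
This is the usual Wick renormalisation, with a constant that does not depend on $t$, $\eps$ or $f$. The difference $\psi=\phi^\delta-\bar\phi$ satisfies
\begin{equation}\label{eq:psi}
 \dd\psi=\bigl[(\Delta-\lambda)\psi+p(\psi^2-\sigma^2C_\delta)+q(\psi^3-3\sigma^2C_\delta\psi)\bigr]\dd t+\sigma\e^{\delta\Delta}\dd W^H\;,
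\end{equation}
where $p(t)=\frac12\partial_\phi^2f(\eps t,\bar\phi(t))$ and $q(t)=c_3(\eps t)$ are bounded.

For small $H$, Wick powers of $Z$ need not be functions of time, and we work with their primitives. For a path $N:[0,S]\to H^\alpha$, let
\[
 [N]_{\eta,\alpha}=\sup_{0<t-t'\le1}\frac{\|N(t)-N(t')\|_{H^\alpha}}{(t-t')^\eta}\;,
\]
and define $\cJ N(t)=\int_0^tU(t,r)\dd N(r)$ through integration by parts:
\begin{equation}\label{eq:J}
 \cJ N(t)=U(t,0)[N(t)-N(0)]+\int_0^t\partial_rU(t,r)[N(t)-N(r)]\dd r\;.
\end{equation}
If $N$ is the primitive of an integrable $F$, then $\cJ N=\cI F$.

\begin{lemma}[Schauder-type estimate]\label{lem:schauder}
Let $\alpha\in\R$ and $a,\gamma\ge0$ with $a+\gamma<\eta\le1$. Then, uniformly in $S$,
\[
 \sup_{t\le S}\|\cJ N(t)\|_{H^{\alpha+2a}}+[\cJ N]_{\gamma,\alpha+2a}\lesssim[N]_{\eta,\alpha}\;.
\]
The same holds with each space $H^{\alpha'}$ replaced by $L^2(\Omega;H^{\alpha'})$.
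\end{lemma}

\begin{proof}
We have $\|N(t)-N(r)\|_{H^\alpha}\lesssim[N]_{\eta,\alpha}\,[(t-r)^\eta+(t-r)]$. Inserting this and~\eqref{eq:U} in~\eqref{eq:J} bounds $\cJ N(t)$ in $H^{\alpha+2a+2\gamma}$. For $0<t-t'\le1$, we write
\[
 \cJ N(t)-\cJ N(t')=[U(t,t')-1]\cJ N(t')+\int_{t'}^tU(t,r)\dd N(r)\;.
\]
The operator $U(t,t')-1$ maps $H^{\alpha+2a+2\gamma}$ to $H^{\alpha+2a}$ with norm $\cO((t-t')^\gamma)$. Formula~\eqref{eq:J}, with initial time $t'$, bounds the last integral in $H^{\alpha+2a}$ by $C(t-t')^{\eta-a}[N]_{\eta,\alpha}$. Only operator norms were used, so the argument also applies in $L^2(\Omega;H^{\alpha'})$.
\end{proof}

We fix the exponents
\[
 \beta=\tfrac12+\tfrac H8\;,\qquad\eta_1=\tfrac34+\tfrac H4\;,\qquad\eta_2=\tfrac12+\tfrac H4\;,
\]
and put $g(\tau)=1+|\tau|^{-(1-H)/2}$. Note that $g^2$ is locally integrable. Let $\cZ=\e^{\delta\Delta}Z$. Its Wick powers $\wick{\cZ^n}$ are taken with respect to its true variance, and we set $m(t)=\E[\cZ(t,x)^2]-C_\delta$. Thus
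\[
 \cZ^2-C_\delta=\wick{\cZ^2}+m\;,\qquad\cZ^3-3C_\delta\cZ=\wick{\cZ^3}+3m\cZ\;.
\]
The stochastic objects we need are
\begin{gather*}
 N_p(t)=\int_0^tp\,\wick{\cZ^2}\dd r\;,\qquad
 N_q(t)=\int_0^tq\,\wick{\cZ^2}\dd r\;,\qquad
 N_3(t)=\int_0^tq\,(\wick{\cZ^3}+3m\cZ)\dd r\;,\\
 Y=\cJ N_3\;,\qquad N_5(t)=\int_0^tq\,Y\,\wick{\cZ^2}\dd r\;.
\end{gather*}

\begin{lemma}\label{lem:objects}
Uniformly in $\delta$, one has $|m(t)|\lesssim g(t)$ and, for $0<t-t'\le1$,
\[
 \E\|N(t)-N(t')\|_{H^{-\beta}}^2\lesssim
 \begin{cases}(t-t')^{3/2+H}&\text{for }N\in\{N_p,N_q,N_5\}\;,\\(t-t')^{1+H}&\text{for }N=N_3\;.\end{cases}
\]
The differences between the objects with parameters $\delta$ and $\delta'$ satisfy the same bounds, with an extra factor $\max\{\delta,\delta'\}^H$.
\end{lemma}

\begin{proof}
\emph{Covariance bounds.} The law of $\cZ$ is invariant under spatial translations. Let $Q(t,t',x-x')=\E[\cZ(t,x)\cZ(t',x')]$ and $\tau=|t-t'|$. Since $2-2H\ge1$, \eqref{eq:cov} shows that the $k$th Fourier coefficient of $Q(t,t',\cdot)$ is bounded by a constant times
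\begin{equation}\label{eq:Qk}
 \jb k^{-4H}(1+\jb k^2\tau)^{-1}\le\jb k^{-H}(1+\jb k^2\tau)^{-1}\;.
\end{equation}
Summing the right-hand side and its square over $k$ gives
\begin{equation}\label{eq:Q}
 \sup_x|Q(t,t',x)|\lesssim g(\tau)\;,\qquad\int_\T Q(t,t',x)^2\dd x\lesssim1+\tau^{H-1/2}\;.
\end{equation}
By~\eqref{eq:var}, Lemma~\ref{lem:V} and the fact that $\lambda_k=1+\mu_k+\cO(1)$, we have
\begin{equation}\label{eq:mk}
 \bigl|\Var Z_k(t)-v(1+\mu_k)^{-2H}\bigr|\lesssim\jb k^{-4H}\bigl[(1+\jb k^2t)^{-1}+\jb k^{-2}\bigr]\;.
\end{equation}
Summing over $k$ yields $|m|\lesssim g$.

\emph{The terms $N_p$, $N_q$ and $N_3$.} We have $\sum_k\jb k^{-2\beta}<\infty$. To bound $\int_{t'}^tF$ in $L^2(\Omega;H^{-\beta})$, it therefore suffices to bound $\int_{t'}^t\int_\T Fe_k$ in $L^2(\Omega)$, uniformly in $k$. For $F=\chi\wick{\cZ^n}$ with $\chi(t)$ bounded and deterministic, the second moment of this integral is at most a constant times
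\begin{equation}\label{eq:In}
 I_n=\int_{t'}^t\int_{t'}^t\int_\T|Q(r,r',x)|^n\dd x\dd r\dd r'\;.
\end{equation}
By~\eqref{eq:Q} and the inequality $|Q|\le1+Q^2$,
\[
 I_1+I_2\lesssim(t-t')^{3/2+H}\;,\qquad I_3\lesssim(t-t')^{1+3H/2}\;.
\]
Moreover, $\E\|\cZ(r)\|_{H^{-\beta}}^2\lesssim1$ by~\eqref{eq:Zs}. The term $3qm\cZ$ thus contributes at most $C(\int_{t'}^tg)^2\lesssim(t-t')^{1+H}$. This proves the bounds on $N_p$, $N_q$ and $N_3$.

\emph{The term $N_5$.} Since $\beta<\frac{1+H}2$, Lemma~\ref{lem:schauder} gives $\E\|Y(t)\|_{H^\beta}^2\lesssim1$. By translation invariance, $\E[Y(t,x)^2]\lesssim1$, and the same holds for the components of $Y$ in the first and third chaoses. Denote the Wick product by $\diamond$. The product formula for Wick powers~\cite[Chapter~3]{Janson} gives
\begin{equation}\label{eq:prod}
 Y\,\wick{\cZ^2}=Y\diamond\wick{\cZ^2}+F_2\diamond\cZ+F_1+F_0\cZ\;,
\end{equation}
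where, with $U$ and $Q$ evaluated at $(t,r,x-x')$,
\begin{align*}
 F_2(t,x)&=6\int_0^t\!\int_\T q(r)\,UQ\;\wick{\cZ(r,x')^2}\dd x'\dd r\;,\\
 F_1(t,x)&=6\int_0^t\!\int_\T q(r)\,UQ^2\,\cZ(r,x')\dd x'\dd r\;,\\
 F_0(t)&=6\int_0^t\!\int_\T q(r)\,m(r)\,UQ\dd x'\dd r\;.
\end{align*}
The function $G(\tau)=\e^{-c\tau}g(\tau)$ belongs to $L^1\cap L^2(\R_+)$, while $g\in L^2+L^\infty$ and $g^2\in L^1+L^\infty$. Hence~\eqref{eq:Q} implies
\begin{align*}
 \E[F_2(t,x)^2]&\lesssim\int_0^t\!\int_0^tG(t-r)G(t-r')g(r-r')^2\dd r\dd r'\lesssim1\;,\\
 |F_0(t)|&\lesssim\int_0^tG(t-r)g(r)\dd r\lesssim1\;.
\end{align*}
The spatial kernel $UQ^2$ has $L^1$-norm at most $C\e^{-c(t-r)}g(t-r)^2$, which is integrable in $r$. Thus $\E\|F_1(t)\|_{H^{-\beta}}^2\lesssim1$, and the last two terms of~\eqref{eq:prod} contribute $\cO((t-t')^2)$.

For the first two terms, let $F$ be a field in a fixed chaos with bounded variance. Then $F\diamond\wick{\cZ^n}$ is the multiple Wiener integral of the symmetrised tensor product of the two kernels. Symmetrisation does not increase the norm. For any deterministic test function $\varphi$ of $z=(r,x)$, we therefore have
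\begin{equation}\label{eq:sym}
 \E\Bigl[\Bigl(\int\varphi\;F\diamond\wick{\cZ^n}\Bigr)^2\Bigr]
 \lesssim\iint|\varphi(z)\varphi(z')|\,\bigl|\E[F(z)F(z')]\bigr|\,\bigl|\E[\cZ(z)\cZ(z')]\bigr|^n\dd z\dd z'\;.
\end{equation}
For $\varphi=qe_k\mathbf 1_{[t',t]}$, this is at most $CI_n$. Here $n\in\{1,2\}$, so the bound on $N_5$ follows.

\emph{Differences.} Let $\kappa=\max\{\delta,\delta'\}^H$. We have $|\e^{-\delta\mu_k}-\e^{-\delta'\mu_k}|\lesssim\min\{1,\kappa\jb k^{2H}\}$, and the factor $\jb k^{2H}$ is absorbed by the inequality in~\eqref{eq:Qk}. Consequently, both $Q^\delta-Q^{\delta'}$ and the covariance of $\cZ^\delta-\cZ^{\delta'}$ satisfy~\eqref{eq:Q} with an extra factor $\kappa$. Likewise, \eqref{eq:mk} gives $|m^\delta-m^{\delta'}|\lesssim\kappa g$. The integrands of $N_p,N_q,N_3$ and the terms of~\eqref{eq:prod} are multilinear in $(\cZ,Q,m)$. Their differences are thus telescoping sums in which each term contains one of these three differences. The mixed Wick products that arise are bounded through the covariances of their factors, as in~\eqref{eq:sym}. Repeating the above estimates gives the extra factor $\kappa$.
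\end{proof}

By Lemmas~\ref{lem:objects} and~\ref{lem:kolm}, as $\delta\to0$, the paths $N_p,N_q,N_5$ converge in probability for $[\,\cdot\,]_{\eta_1,-\beta}$, and $N_3$ converges for $[\,\cdot\,]_{\eta_2,-\beta}$. The function $m/g$ converges uniformly, and $\cZ\to Z$ in $\cC([0,L];H^s)$ for every $s<2H-\frac12$, in particular for $s=-\beta$. We refer to $(\cZ,m,N_p,N_q,N_3,N_5)$, with these norms, as the \emph{data}. The limiting data correspond to $\delta=0$, and obey the same bounds.

\begin{proposition}\label{prop:ren}
Let $s<2H-\frac12$. There is a process $\phi$, continuous in $H^s$ on a maximal random time interval, with the following properties.
\begin{enumerate}
\item For every $S\le L$, on the event that $\phi$ exists on $[0,S]$, the solutions $\phi^\delta$ of~\eqref{eq:ren} converge to $\phi$ in probability in $\cC([0,S];H^s)$.
\item The remainder $\zeta=\phi-\bar\phi-\sigma Z$ satisfies~\eqref{eq:rem} with $\|\cdot\|_t=\|\cdot\|_{H^\beta}$, and hence also with $\|\cdot\|_t=\|\cdot\|_{s,t}$.
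\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=\sigma\cZ+\zeta$ and $\zeta=\sigma^3Y+w$. Expanding the powers of $\psi$ turns the mild form of~\eqref{eq:psi} into the equation $w=\Phi(w)$, where
\begin{align*}
 \Phi(w)={}&\cJ\Bigl[\sigma^2N_p+3\sigma^5N_5+3\sigma^2\int_0^\cdot w\dd N_q\Bigr]\\
 &+\cI\bigl[\sigma^2m\,(p+3q\zeta)+p\zeta^2+q\zeta^3\bigr]
 +\cI\bigl[\sigma\cZ\,(2p\zeta+3q\zeta^2)\bigr]\;.
\end{align*}
Let $\cX_S$ be the space of paths $w:[0,S]\to H^\beta$ with $w(0)=0$, with the norm
\[
 \|w\|_\cX=\sup_{t\le S}\|w(t)\|_{H^\beta}+[w]_{1/4,\beta}\;.
\]
We show that $\Phi$ is defined on $\cX_S$ for all data, including the limiting ones.

As $\beta>\frac12$, the space $H^\beta$ is an algebra. By duality, multiplication is also continuous from $H^\beta\times H^{-\beta}$ to $H^{-\beta}$. As $\eta_2>\beta$, Lemma~\ref{lem:schauder} shows that $Y$ is continuous in $H^\beta$, with $\sup_t\|Y(t)\|_{H^\beta}\lesssim[N_3]_{\eta_2,-\beta}$. As $\frac14+\eta_1>1$, Young's theorem~\cite[Chapter~4]{FH} defines the integral of $w$ against $N_q$, and gives
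\[
 \Bigl[\int_0^\cdot w\dd N_q\Bigr]_{\eta_1,-\beta}\lesssim\|w\|_\cX\,[N_q]_{\eta_1,-\beta}\;.
\]
We now apply Lemma~\ref{lem:schauder} with $\gamma=\frac14+\frac H{16}$ to the three terms of $\Phi$.
\begin{itemize}
\item For the first term, take $(\eta,\alpha,a)=(\eta_1,-\beta,\beta)$.
\item The primitive of the second integrand is $\frac12$-H\"older in $H^\beta$, because $|m|\lesssim g$. Take $(\eta,\alpha,a)=(\frac12,\beta,0)$.
\item The primitive of the third integrand is Lipschitz in $H^{-\beta}$. Take $(\eta,\alpha,a)=(1,-\beta,\beta)$.
\end{itemize}
In each case $a+\gamma<\eta$. Hence $\Phi$ is a sum of multilinear expressions in $w$ and the data, which are bounded uniformly in $S$ as maps into the $\gamma$-H\"older paths in $H^\beta$.

The restriction of $\Phi(w)$ to $[0,t]$ depends only on that of $w$. Suppose a solution is given on $[0,t_0]$. On its extensions to $[0,t_0+\tau]$ with $\frac14$-H\"older seminorm at most $1$ on the new interval, $\Phi$ has Lipschitz constant $\cO(\tau^{\gamma-1/4})$. It preserves this set and is a contraction, provided $\tau$ is small in terms of the norms of the data and of the given solution. Iterating yields a unique maximal solution, which depends continuously on the data on every compact part of its interval of existence.

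We define $\phi=\bar\phi+\sigma Z+\sigma^3Y+w$, using the limiting data. For $\delta>0$, the Young integral is an ordinary integral, and the same construction produces the unique mild solution of~\eqref{eq:ren}. The first claim thus follows from the convergence of the data.

For the second claim, consider the event that, on $[0,S]$,
\begin{gather*}
 \sigma\sup_t\|Z(t)\|_{H^{-\beta}}\le y\;,\qquad
 \sigma^2\bigl([N_p]_{\eta_1,-\beta}+[N_q]_{\eta_1,-\beta}\bigr)\le y^2\;,\\
 \sigma^3[N_3]_{\eta_2,-\beta}\le y^3\;,\qquad
 \sigma^5[N_5]_{\eta_1,-\beta}\le y^5\;.
\end{gather*}
These objects belong to chaoses of order at most $1$, $2$, $3$ and $5$, respectively. We cover $[0,S]$ by $\cO(S)$ overlapping intervals of length at most $2$, and apply Lemma~\ref{lem:kolm} on each of them, using~\eqref{eq:Zs} and Lemma~\ref{lem:objects}. This shows that the event fails with probability $\cO(S\e^{-cy^2/\sigma^2})$. On the event, since $\sigma\le y\le y_0$, the multilinear bounds give
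\[
 \|\Phi(w)\|_\cX\lesssim y^2\;,\qquad\|\Phi(w)-\Phi(w')\|_\cX\lesssim y\,\|w-w'\|_\cX
\]
whenever $\|w\|_\cX,\|w'\|_\cX\le y$. The constants do not depend on $S$. For small $y_0$, the map $\Phi$ is therefore a contraction of the ball of radius $y$ in $\cX_S$. Its fixed point satisfies $\|w\|_\cX\lesssim y^2$, so that $\sup_{t\le S}\|\zeta(t)\|_{H^\beta}\lesssim y^2$.
\end{proof}

\subsection{Sharp concentration estimate}

We can now treat both cases together. Define the tube
\[
 \cB(h)=\bigl\{(t,\phi):t\in[0,L],\ \|\phi-\bar\phi(t)\|_{s,t}\le h\bigr\}\;.
\]
Let $\tau_{\cB(h)}$ be the first time at which the solution leaves $\cB(h)$ or ceases to exist. The theorem below also holds if only exits before the end of the existence interval are counted, since the lower bound is proved on an event on which the solution exists until it exits.

\begin{theorem}[Sharp estimate for the nonlinear SPDE]\label{thm:main}
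Let $f\in\cC^2([0,T]\times\R)$ satisfy~\eqref{eq:stable}, and let $s<2H-\frac d2$. Assume one of the following:
\begin{enumerate}
\item[\rm(A)] $d\in\{1,2,3\}$, $\frac d4<H<1$, and $\phi$ solves~\eqref{eq:spde} with $\phi(0,\cdot)=\bar\phi(0)$;
\item[\rm(B)] $d=1$, $0<H\le\frac14$, $f$ is a polynomial in $\phi$ of degree at most $3$, and $\phi$ is the renormalised solution of Proposition~\ref{prop:ren}.
\end{enumerate}
Then there are constants $\eps_0,h_0,u_0,C>0$ such that, whenever $0<\eps\le\eps_0$ and $0<u_0\sigma\le h\le h_0$,
\[
 \frac1C\min\Bigl\{1,\Lambda\Bigl([1+C(h+\eps)]\frac h\sigma\Bigr)\Bigr\}
 \le\fP\bigl\{\tau_{\cB(h)}\le T/\eps\bigr\}
 \le C\Lambda\Bigl([1-C(h+\eps)]\frac h\sigma\Bigr)\;,
\]
where $\Lambda$ is given by~\eqref{eq:Lambda}. In particular, if in addition $(h+\eps)h^2\le\sigma^2$, then
\[
 \fP\bigl\{\tau_{\cB(h)}\le T/\eps\bigr\}\asymp\min\{1,\Lambda(h/\sigma)\}\;.
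\]
\end{theorem}

\begin{proof}
The remainder estimate~\eqref{eq:rem} holds for the norm $\|\cdot\|_{s,t}$, by Lemma~\ref{lem:remA} in case (A) and by Proposition~\ref{prop:ren} in case (B). Choose $B$, $h_0$ and $u_\pm$ as in the proof of Theorem~\ref{thm:sde}, and let $S$ be given by Proposition~\ref{prop:lower} at level $u_+$. By the triangle inequality and the bound $\|Z(t)\|_{s,t}\ge X(t)$,
\begin{align*}
 \fP\{\tau_{\cB(h)}\le L\}&\le\fP\Bigl\{\sup_{t\le L}\|Z(t)\|_{s,t}\ge u_-\Bigr\}+C_0L\e^{-u^2/v}\;,\\
 \fP\{\tau_{\cB(h)}\le L\}&\ge\fP\Bigl\{\sup_{[0,S]}X>u_+\Bigr\}-C_0S\e^{-(4C_1+1)u^2}\;.
\end{align*}
Proposition~\ref{prop:lin} bounds the first right-hand side by $C\Lambda((1-C\eps)u_-)$. By Proposition~\ref{prop:lower}, the second one is at least $c\min\{1,\Lambda((1+C\eps)u_+)\}$ for large $u_0$. Finally, if $(h+\eps)u^2\le1$, then multiplying $u$ by $1\pm C(h+\eps)$ changes $\Lambda(u)$ only by a bounded factor.
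\end{proof}

\begin{corollary}\label{cor:max}
In the setting of Theorem~\ref{thm:main}, let $\eps\to0$ and $\sigma\sqrt{\log(1/\eps)}\to0$. Then the solution exists on $[0,T/\eps]$ with probability tending to $1$, and
\[
 \frac{\sup_{t\le T/\eps}\|\phi(t)-\bar\phi(t)\|_{s,t}}{\sigma\sqrt{\Gamma(2H+1)\log(1/\eps)}}\longrightarrow1\qquad\text{in probability}\;.
\]
\end{corollary}

\begin{proof}
Let $u_\eps=\sqrt{2v\log(1/\eps)}$, and note that $2v=\Gamma(2H+1)$. We apply~\eqref{eq:rem} with $S=L$ and $y=B\sigma u_\eps$, for a large constant $B$. With probability tending to $1$, the solution exists and the remainder is $\cO(\sigma^2u_\eps^2)=o(\sigma u_\eps)$. It thus suffices to show that $\sup_{t\le L}\|Z(t)\|_{s,t}/u_\eps\to1$ in probability.

Fix $\kappa\in(0,\frac12)$. By Proposition~\ref{prop:lin}, this supremum exceeds $(1+\kappa)u_\eps$ with probability tending to $0$. By Proposition~\ref{prop:lower}, $M=\sup_{[0,L]}X$ exceeds $(1-\kappa)u_\eps$ with probability bounded away from $0$. Theorem~\ref{thm:borell} then gives $\E M\ge(1-\kappa)u_\eps-C$, and therefore $\fP\{M>(1-2\kappa)u_\eps\}\to1$.
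\end{proof}

\begin{remark}\label{rem:compare}
Time is rescaled by $\eps$ in~\cite{BB}, so that the event $\{\tau_{\cB(h)}\le T\}$ considered there is our event $\{\tau_{\cB(h)}\le T/\eps\}$. The prefactors stated in~\cite[Theorems~3.6 and~4.7]{BB} have order $T^2(h/\sigma)^{1/H}$ and do not depend on $\eps$. They cannot be valid uniformly in $\eps$. Indeed, fix $u=h/\sigma$ and let $\eps,h\to0$. Our lower bound then tends to $1/C$, for every $u\geq u_0$, whereas a bound of order $u^{1/H}\e^{-cu^2}$ is smaller than $1/C$ for large $u$. A prefactor proportional to $T/\eps$ agrees with the Brownian results of~\cite{BG06,BN1,BN2}.
\end{remark}

\begin{remark}
For $H<\frac12$, the second term of $\Lambda$ is due to exits at times of order $1$, near the maximum of the variance. It dominates unless $T/\eps$ is at least of order $u^{-1}\exp\{\frac12u^2(1/v-1/v_*)\}$. In the small-noise limit at fixed $\eps$ and $h$, the rate is therefore $h^2/(2v_*)$, up to a relative error $\cO(h+\eps)$. The maximal deviation in Corollary~\ref{cor:max}, on the other hand, is governed by $v$ for every $H$.
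\end{remark}

\end{document}
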